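\documentclass{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tch}{\widetilde{Ch}}
\newcommand{\ttd}{\widetilde{Td}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Euler characteristics in subexponential time]
{Euler characteristics of universal cotangent line bundles on $\mbar_{g,n}$ in subexponential time}
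\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute $\chi(\mbar_{g,n},\otimes_i L_i^{d_i})$ in every genus, in time $\exp(O(g^{2/3}))$ times a polynomial in $n$ and $\log d_i$. The exponent $2/3$ is sharp for algorithms of this kind. In genus one we obtain the closed formula sought by Lee and Qu.

We also show that, with the Hodge twist, the problem is $\#\mathrm{P}$-hard when the genus varies.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $g\ge1$. On the moduli stack $\mbar_{g,n}$ of stable curves, denote by $L_i$ the cotangent line bundles and by $\h$ the Hodge bundle, and write $\h^{-d}=(\h^\vee)^{\otimes d}$. Our main result is as follows.

\begin{theorem}\label{t:main}
There is an algorithm which, given $g$, $n$ and $d,d_i\ge0$, computes
\[
 \chi_{g;d,d_1,\dots,d_n}:=\chi\Big(\mbar_{g,n},\ \h^{-d}\otimes\bigotimes_{i=1}^nL_i^{d_i}\Big)
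\]
in $\exp(O(g^{2/3}))\cdot\big(1+n+d+\sum_i\log(1+d_i)\big)^{O(1)}$ bit operations. The implied constants are absolute.
\end{theorem}

\noindent The algorithm is described in Section~2. It applies more generally to the correlators
\[
 \la F;f_1,\dots,f_n\ra_g:=\chi\Big(\mbar_{g,n},\ F\prod_if_i(L_i)\Big),\qquad F\in\cc[\h^{-1}],\quad f_i\in\cc[t].
\]
We omit $F$ when $F=1$. The next theorem shows that the exponent $2/3$ is a property of the numbers themselves.

\begin{theorem}\label{t:sharp}
There is a constant $c>0$ such that the following hold for all large $g$.
\begin{enumerate}
\item Arrange the $\chi_{g;d,d_1,\dots,d_n}$ in a matrix with rows $(d_1,\dots,d_k)$ and columns $(d_{k+1},\dots,d_n)$. Its rank is always at most $\exp(O(g^{2/3}))\,n^2$. For $d=0$ and some $k<n\le\exp(O(g^{1/3}))$, it is at least $\exp(cg^{2/3})$.
\item For some $r\ge cg^{2/3}$, the permanent of an $r\times r$ matrix is a linear combination of $\exp(O(g^{1/3}))$ correlators $\la f_1,\dots,f_n\ra_g$ with $n\le\exp(O(g^{1/3}))$. In each of them $f_i$ depends linearly on the $i$-th row for $i\le r$, and is independent of the matrix for $i>r$.
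\end{enumerate}
\end{theorem}

Our algorithm reads the marked points one at a time and stores multilinear functions of the insertions read so far. By (1), every algorithm of this kind must store $\exp(cg^{2/3})$ numbers. For unrestricted algorithms the lower bound is conditional. By (2), arithmetic circuits of size $\exp(o(g^{2/3}))n^{O(1)}$ for the correlators would give circuits of size $2^{o(r)}$ for the permanent, and it is an open problem whether these exist \cite{BBDM}.

\vspace{10pt}

The genus zero Euler characteristics were found by Lee \cite{L0}. Lee and Qu \cite{LQ} gave an effective algorithm in genus one, and Tang \cite{Ta} proved a genus one reconstruction formula. In higher genus, Givental \cite{G9} expressed quantum $K$-invariants through cohomological ones, and Chou, Herr and Lee \cite{CHL} through genus zero invariants of symmetric products. Amini, Chou, Herr and Lee \cite{ACHL} recently computed the one-point series in genus two. They also announce work of Chou on the potentials of genus at most two. These works do not estimate running times. For intersection numbers, see \cite{Fa} for algorithms and \cite{EM} for an estimate at fixed $n$.

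\vspace{10pt}

To prove Theorem~\ref{t:main} we start, as in \cite{LQ}, from the insertions $L_i^{d_i}-\so$. We solve the resulting recursion in closed form, which moves the problem to $\mbar_g$. There we use the orbifold Riemann--Roch formula, organized as a sum over graphs following \cite{G9}. The essential estimate is that the $k$-th Taylor coefficient of an insertion at a root of unity of order $N$ uses up genus proportional to $N(k+1)$. So only $\exp(O(g^{2/3}))$ combinations of coefficients can occur. Theorem~\ref{t:sharp} comes from the twisted sectors on which the genus is used up exactly. Their contribution is a hafnian.

In genus one the reduction alone gives the closed form asked for in \cite{LQ}. For $T\subset[n]$ put $u_T=1-z^{-1}+\sum_{i\in T}q_i/(1-q_i)$, and let
\[
 R_n=u_{[n]}^{\,n-1}+(z-1)\sum_{\emptyset\ne T\subset[n]}u_T\,u_{[n]}^{\,n-|T|-1}
 \prod_{j=1}^{|T|-1}(z+z^{-1}-2+j)\prod_{i\in T}\frac{q_i}{1-q_iz}.
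\]

\begin{proposition}\label{p:one}
For all $n\ge1$,
\[
 \chi\Big(\mbar_{1,n},\frac1{1-q\h^{-1}}\prod_{i=1}^n\frac{1-q_i}{1-q_iL_i}\Big)
 =\sum_{\zeta^{12}=1}\Res_{z=\zeta}\frac{R_n\,z^9\,dz}{(1-q/z)(1-z^4)(1-z^6)}.
\]
\end{proposition}

A further result, proved in Appendix~A, rules out a running time polynomial in $g$ unless $\mathrm P=\mathrm P^{\#\mathrm P}$.

\begin{theorem}\label{t:hard}
Computing $\chi_{g;d,d_1,\dots,d_n}$, with $g,n,d$ in unary and the $d_i$ in binary, is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{theorem}

\noindent This reduction uses the Hodge twist, and we do not prove the same statement for $d=0$.

\vspace{10pt}

Section~1 collects background and two estimates on automorphisms. Section~2 proves Theorem~\ref{t:main} and Proposition~\ref{p:one}, and Section~3 proves Theorem~\ref{t:sharp}.

\section{Preliminaries}

The ground field is $\cc$. Put $W=500g$, and let $\Omega$ be the set of roots of unity of order at most $W$. We write $\poly$ for a quantity bounded by a polynomial in the size of the input, with $g,n,d$ in unary.

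\subsection{Twisted sectors of $\mbar_{g,n}$}

A sector is a connected component of the inertia stack, whose points are pairs $(C,h)$ with $h$ an automorphism of the stable pointed curve $C$. We let $h$ act on differentials by pullback, and write $\zeta_i$ for its eigenvalue on $L_i$.

For an irreducible component $v$ of $C$, let $g_v$ be its geometric genus, $\val(v)$ its number of node branches and $n_v$ its number of markings. Put $\delta_v=2g_v-2+\val(v)$, so that $\sum_v\delta_v=2g-2$.

The normalization of an $h$-orbit of components is a $\zz_M$-cover of a smooth connected curve, where $M$ is the order of $h$ on it. Let $g'$ be the genus of the quotient, and $m$ the number of its points which are branch points or images of nodes. Such covers have $3g'-3+m$ moduli.

\begin{lemma}\label{l:hur}
If the sum $\delta$ of the $\delta_v$ over the orbit is positive, then $M(3g'-3+2m)\le214\,\delta$.
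\end{lemma}

\begin{proof}
By Riemann--Hurwitz, $\theta:=\delta/M=2g'-2+\sum_yw_y$. Here $w_y=1$ at the image of a node, and $w_y=1-1/N_y$ at any other branch point, $N_y$ being the ramification index. Hurwitz's bound gives $\theta\ge1/42$. Since $w_y\ge1/2$, we get $3g'-3+2m\le4\theta+5\le214\,\theta$.
\end{proof}

A \emph{tail of order $N$} is a $\zz_N$-cover of $\pp^1$, totally ramified at three points and unramified elsewhere, with two of the three points marked. Its genus is $(N-1)/2$. A \emph{star} is a genus zero curve, on which $h$ is the identity, with tails attached at their third points.

\begin{lemma}\label{l:star}
Let $C$ be singular. Let $v$ run over the components with $n_v\ge1$ on which $h$ has order $N_v\ge2$, and let $\ell_v$ be the least prime factor of $N_v$. There are integers $\mu_v$ with
\[
 \sum_v\mu_v\le2g,\qquad \mu_v\ge\max\big\{(n_v-1)(N_v-1),\ N_v-N_v/\ell_v\big\}.
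\]
In particular $\sum_i(\ord\zeta_i-1)\le4g$. If equality holds here and some $\zeta_i$ is $1$, then $(C,h)$ is a star.
\end{lemma}

\begin{proof}
For an orbit of components, let $\val'$ be the number of orbits of node branches on it. For $v$ as in the statement put $\mu_v=2g_v+\val(v)-\val'(v)$, so that $\delta_v=\mu_v+\val'(v)-2$. Riemann--Hurwitz gives
\[
 \mu_v=2N_vg'+(N_v-1)(n_v+\val'(v)-2)+\sum_y(N_v-l_y),
\]
where $y$ runs over the branch points under neither a marking nor a node, and $l_y$ is the number of preimages. We have $\val'(v)\ge1$. If $g'=0$ and $n_v=\val'(v)=1$, stability forces some $y$ to exist. This proves the lower bound for $\mu_v$.

On every other orbit of components, $\sum\delta_v\ge\val'-2$. An orbit with several members is unmarked, so that $\delta_v\ge1$ and the inequality is strict. Thus equality holds only for a single rational component with all special points fixed, and on such a component $h$ is the identity. The quotient of the dual graph by $h$ is connected. Hence $\sum(\val'-2)\ge-2$, with equality only if it is a tree and no edge is reversed by a power of $h$. Adding up gives $\sum\mu_v\le2g$.

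Finally $\mu_v\ge n_v(N_v-1)/2$, with equality only if $n_v=2$, $\val'(v)=1$, $g'=0$ and there is no $y$. If two such components meet, they make up all of $C$, which is impossible when some $\zeta_i=1$. So in the case of equality each of them meets a component fixed pointwise, and is a tail.
\end{proof}

This lemma, together with Hurwitz's bound for smooth curves, shows that all $\zeta_i$ lie in $\Omega$.

\begin{lemma}\label{l:count}
Suppose that for every $M\ge1$ and $k\ge0$ we are given $O(M)$ variables of \emph{cost} $M(k+1)$. Then there are $\exp(O(g^{2/3}))$ monomials of total cost $O(g)$.
\end{lemma}

\begin{proof}
For $x>0$ the number is at most $e^{O(gx)}\prod_{M,k}(1-e^{-xM(k+1)})^{-O(M)}$. Since $\sum_MMe^{-My}\le y^{-2}$, the logarithm of the product is $O\big(\sum_{j,k}x^{-2}j^{-3}(k+1)^{-2}\big)=O(x^{-2})$. Take $x=g^{-1/3}$.
\end{proof}

\subsection{Riemann--Roch formula for stacks}

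The theorem of Kawasaki and To\"en \cite{Ka,To} states that
\[
 \chi(\mbar_{g,n},V)=\sum_{\text{sectors }Z}\int_Z\tch(V)\,\ttd(T^*\mbar_{g,n}).
\]
Here $\tch$ is a ring homomorphism and $\ttd$ takes sums to products. On a line bundle with first Chern class $x$ and eigenvalue $\xi$, we have $\tch=\xi e^x$, while $\ttd$ is $1/(1-\xi e^x)$ if $\xi\ne1$ and $x/(e^x-1)$ if $\xi=1$. It follows that
\begin{equation}\label{e:jet}
 \la F;f_1,\dots,f_n\ra_g=\sum_{\zeta\in\Omega^n}\ \sum_{|k|\le3g-3+n}c_{\zeta,k}(F)\prod_i\frac{f_i^{(k_i)}(\zeta_i)}{k_i!},
\end{equation}
where $c_{\zeta,k}(F)$ is the integral of $\tch(F)\,\ttd\,\prod_i\zeta_i^{k_i}(e^{\psi_i}-1)^{k_i}$ over the sectors with eigenvalues $\zeta$.

A \emph{type} is a pair $\tau=(\zeta,k)$ with $\zeta\in\Omega$ and $0\le k<W+n$. Its cost is $(k+1)\ord\zeta$. Let $P_\tau$ be the polynomial of least degree which is congruent to $(t-\zeta)^k$ modulo $(t-\zeta)^{W+n}$, and to $0$ modulo $(t-\zeta')^{W+n}$ for all other $\zeta'\in\Omega$. The coefficients in \eqref{e:jet}, for at most $n$ markings, are the correlators of the $P_\tau$.

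\subsection{String equation}

Put $\Delta f=(f(t)-f(1))/(t-1)$ and $E=1-\h^{-1}$. Let $\Delta_i$ act on the $i$-th insertion, and let $E$ act on $F$ by multiplication. These operators commute. For $S\subset[n]$ put $X_S=E+\sum_{i\in S}\Delta_i$. The string equation \cite[Section 4.4]{L} reads
\begin{equation}\label{e:string}
 \la F;f_1,\dots,f_n,1\ra_g=\la X_{[n]}(F;f_1,\dots,f_n)\ra_g .
\end{equation}

\section{Euler characteristics in all genera}

\subsection{Reduction from $\mbar_{g,n}$ to $\mbar_g$}

For $T\subset[n]$ define a linear form by
\[
 \Phi_T(F;f_1,\dots,f_n)=\big\la F;(f_i-f_i(1))_{i\in T}\big\ra_g\prod_{i\notin T}f_i(1).
\]
For $g=1$ the form $\Phi_\emptyset$ will only be applied to multiples of $E$, and we put $\la EF;\emptyset\ra_1=\chi(\mbar_{1,1},F)$. Then \eqref{e:string} holds for $n=0$ too. The following inversion of Abel type is a multilinear form of the ancestor--descendant correspondence \cite{G7}.

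\begin{lemma}\label{l:abel}
We have
\[
 \la F;f_1,\dots,f_n\ra_g=\sum_{T\subset[n]}\Phi_T\big(X_TX_{[n]}^{\,n-|T|-1}(F;f_1,\dots,f_n)\big),
\]
where the operator is the identity for $T=[n]$.
\end{lemma}

\begin{proof}
Let $G_S=\la F;(f_i)_{i\in S}\ra_g\prod_{i\notin S}f_i(1)$. Expanding the product and using \eqref{e:string} gives $\Phi_T=\sum_{S\subset T}G_S\circ(-X_S)^{|T\setminus S|}$. Substitute this into the right hand side. The form $G_{[n]}$ occurs once. For $m=n-|S|\ge1$, put $a=X_S$ and $b=X_{[n]}$. Then $G_S$ is composed with a polynomial in $E$ and the $\Delta_i$, namely
\[
 \sum_{U\subset[n]\setminus S}(-a)^{|U|}\Big(a+\sum_{i\in U}\Delta_i\Big)b^{m-|U|-1}
 =\frac{a(b-a)^m-a(b-a)(b-a)^{m-1}}b=0.\qedhere
\]
\end{proof}

The forms $\Phi_T$ are given by a $K$-theoretic version of Faber's formula for $\kappa$ classes (see \cite{AC}). Let $\pi$ be the universal curve over $\mbar_g$, or over $\mbar_{1,1}$ if $g=1$, with dualizing sheaf $\omega$. For $b\in\cc[t]$ put $K(b)=\pi_*((\omega-1)b(\omega))$.

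\begin{lemma}\label{l:kappa}
The correlator $\la F;(t-1)b_1,\dots,(t-1)b_m\ra_g$ equals
\[
 \chi\Big(\mbar_g,\ F\sum_{\sigma\in S_m}\ \prod_{\text{cycles }c\text{ of }\sigma}K\big(\textstyle\prod_{i\in c}b_i\big)\Big)
\]
if $g\ge2$. If $g=1$, $m\ge1$ and $z=\h$, it equals
\[
 \chi\Big(\mbar_{1,1},\ F\,(z-1)\prod_{i=1}^mb_i(z)\prod_{j=1}^{m-1}(z+z^{-1}-2+j)\Big).
\]
\end{lemma}

\begin{proof}
Let $p:\mbar_{g,m+1}\to\mbar_{g,m}$ be the forgetful map, and put $K_m(b)=p_*((L_{m+1}-1)b(L_{m+1}))$. The bundles $L_i$ and $p^*L_i$ differ by a divisor on which $L_{m+1}$ is trivial, so
\begin{equation}\label{e:kill}
 (L_{m+1}-1)(L_i-p^*L_i)=0.
\end{equation}
On the universal curve over $\mbar_{g,m+1}$, with last section $\Sigma$, the sheaf $\omega_{\log}(-\Sigma)$ is the pullback of $\omega_{\log}$ from the $m$-pointed universal curve. The quotient $\omega_{\log}^w/\omega_{\log}^w(-w\Sigma)$ has graded pieces $1,L_{m+1},\dots,L_{m+1}^{w-1}$. Hence $K_{m+1}(b)=p^*K_m(b)+b(L_{m+1})$. In the same way $K_1(b)=K(b)+b(L_1)$, also in genus one.

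By \eqref{e:kill} and induction, $K_m(b)-K(b)-\sum_ib(L_i)$ is killed by $\prod_{i\le m}(L_i-1)$. Therefore
\[
 p_*\prod_{i\le m+1}(L_i-1)b_i(L_i)=\Big(K(b_{m+1})+\sum_{i\le m}b_{m+1}(L_i)\Big)\prod_{i\le m}(L_i-1)b_i(L_i).
\]
This is the recursion for permutations, in which $m+1$ either forms a new cycle or is inserted after some $i$. For $g=1$ we stop at $m=1$, where $L_1=z$ and $K(b)=(1-z^{-1})(z-1)b(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}]
For $f_i=(1-q_i)/(1-q_it)$ we have $f_i(1)=1$ and $\Delta f_i=\frac{q_i}{1-q_i}f_i=\frac{q_i}{1-q_it}$. By Lemmas~\ref{l:abel} and~\ref{l:kappa}, the left hand side is $\chi(\mbar_{1,1},R_n/(1-q/z))$.

On $\mbar_{1,1}=\pp(4,6)$ we have $\chi(z^k)=a_k-a_{-k-10}$, where $\sum a_kx^k=1/((1-x^4)(1-x^6))$; see \cite[Section 2.3]{LQ}. The numbers $a_k$ and $a_{-k-10}$ are the integrals of $z^{k+9}dz/(2\pi i(1-z^4)(1-z^6))$ over a large and a small circle. Their difference is the sum of the residues on the unit circle.
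\end{proof}

\subsection{The insertions that contribute}

\begin{proposition}\label{p:cost}
Suppose that no $\tau_i=(\zeta_i,k_i)$ is $(1,0)$ and that $c_{\zeta,k}(F)\ne0$. Then the types $\tau_i$ different from $(1,1)$ have total cost at most $W$.
\end{proposition}

\begin{proof}
Choose a sector with eigenvalues $\zeta$ on which $\prod\psi_i^{k_i}\ne0$, and let $(C,h)$ be its general point. A finite cover of the sector maps to the product of the moduli spaces of the components of $C$. So $\sum_{i\in v}k_i$ is at most the number of moduli of $v$ along the sector.

If $h$ is the identity on $v$, then $k_i\ge1$ for $i\in v$, and
\[
 0\le\sum_{i\in v}(k_i-1)\le3g_v-3+\val(v)\le\tfrac32\delta_v.
\]
Thus the markings on $v$ with $k_i\ge2$ cost at most $\frac92\delta_v$. A component with $\delta_v<0$ would be fixed pointwise, so all $\delta_v$ are nonnegative.

Now let $v$ be marked and not fixed pointwise. If $\delta_v>0$, its markings lie over branch points and cost at most $214\,\delta_v$ by Lemma~\ref{l:hur}. If $\delta_v=0$, there are two cases. Either $C$ is smooth of genus one, and the cost is at most $30$. Or $v$ is rational, $h$ is an involution on $v$ exchanging its two node branches, and the cost is at most $4$. There are at most $3g$ components of the last kind. Indeed, for $g\ge2$ each is the middle of the chain over a node of the unpointed stable model, and for $g=1$ there are at most two.

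The total is at most $214(2g-2)+12g+30\le W$.
\end{proof}

\subsection{Calculation on $\mbar_g$}

\begin{proposition}\label{p:mg}
Let $g\ge2$, let $R$ be a finite dimensional commutative $\cc$-algebra, and let $Q\in R[t]$ have nilpotent coefficients. Then $\chi(\mbar_g,\exp\pi_*Q(\omega))$ can be computed in $\exp(O(g^{2/3}))(\dim R+\deg Q)^{O(1)}$ arithmetic operations.
\end{proposition}

\begin{proof}
\emph{Step 1: disconnected curves.}
Consider pairs $(C,h)$ where $C$ is a possibly disconnected stable curve with $\deg\omega_C=2g-2$, and $h$ permutes its connected components transitively. Let $I$ be the Riemann--Roch integral of $\exp\pi_*Q(\omega)$ over the stack of these pairs.

A pair with $k\ge2$ connected components is induced from a connected pair $(C_1,h^k)$ and has $k$ times as many automorphisms. On a sector $Z$ of such pairs, $\tch\,\pi_*Q(\omega)=0$. The class $\ttd$ is that of $(C_1,h^k)$ with its degree $p$ part multiplied by $k^{p-\dim Z}$. Hence
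\[
 I=\chi(\mbar_g,\exp\pi_*Q(\omega))+\sum_{k\mid g-1,\ k\ge2}\frac1k\,\chi(\mbar_{1+(g-1)/k},\so).
\]
By induction on $g$ it is enough to compute $I$.

\emph{Step 2: the sum over sectors.}
The general pair of a sector defines a connected graph. Its vertices are the orbits of irreducible components, labelled by $(M,g')$ as in Section~1.1. They satisfy $\delta>0$ and $\sum\delta=2g-2$. The half-edges at a vertex are the $m$ distinguished points of the quotient. Each has a monodromy $a\in\zz_M$ and $l=\gcd(a,M)$ preimages. On their cotangent lines $h^l$ acts by the $(M/l)$-th root of unity $\xi$ with $\xi^{a/l}=e^{2\pi il/M}$. There are three kinds of half-edges.
\begin{itemize}
\item A \emph{plain} one lies under smooth points, and $a\ne0$.
\item A \emph{paired} one is joined to another with the same $l$. The two orbits are glued in one of $l$ ways, and $\xi\xi'\ne1$.
\item A \emph{folded} one has $l$ even. Its orbit is glued to itself by $h^{l/2}$, and $\xi\ne1$.
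\end{itemize}
The conditions on $\xi$ say that no node can be smoothed equivariantly, which characterizes the general pairs.

Let $\A_v$ be the stack of admissible $\zz_M$-covers, possibly disconnected, with the data of the vertex $v$ \cite{ACV}. The product of the $\A_v$, with gluing data and modulo automorphisms of the graph, maps birationally onto the corresponding sectors. Let $\psi$ and $\kappa$ denote the classes pulled back from $\mbar_{g',m}$, and put $u=l^2\psi/M$ at each half-edge. We obtain
\begin{equation}\label{e:outer}
 I=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{\prod\A_v}\prod_v\Theta_v
 \prod_{\text{pairs}}\frac{l\,b}{1-\xi\xi'e^{u+u'}}\prod_{\text{folded}}\frac{b'}{1-\xi e^u}.
\end{equation}
The denominators come from the conormal lines of the nodes. The factors $b,b'$ come from the normalization sequence of $Q(\omega)$, to whose trace only fixed nodes contribute. Thus $b=e^{-Q(1)}$ if $l=1$, $b'=e^{Q(-1)}$ if $l=2$, and both are $1$ otherwise.

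Let $D$ be the divisor on the universal cover over $\A_v$ lying above the paired and folded half-edges. We claim that
\[
 \Theta_v=\exp\big(\tch\,\pi_*Q(\omega(D))\big)\ \ttd\big(\pi_*\omega^2(D)\big)\ \prod_\beta\frac{l_\beta\beta}{1-e^{-l_\beta\beta}},
\]
where $\beta$ runs over the local branches of the boundary of $\A_v$, and $l_\beta$ is the number of nodes in the corresponding orbit. Indeed, $\pi_*\omega^2(D)$ is the logarithmic cotangent bundle of the moduli of the components. The cotangent bundle is obtained by subtracting, for each node, the structure sheaf of the divisor where it appears. Over $\beta$ there are $l_\beta$ nodes, permuted cyclically, each with divisor $\beta$. This gives the last factor.

It remains to account for stabilization. The cover is unstable only over a rational component with one node and two plain points of order two. Stabilization then merges the nodes in pairs, giving $l_\beta/2$ nodes with divisor $2\beta$, so the factor is unchanged. It also does not affect the direct images above or the cotangent lines along $D$.

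\emph{Step 3: the vertex integrals.}
Consider the $e^{2\pi ij/M}$-eigenpart of $\pi_*(\omega(D))^w$, or of $\pi_*\omega^2(D)$ with $w=2$. In a coordinate $x$ at the $i$-th point of the quotient, its local sections are generated by $x^{\theta_i}(dx/x)^w$. Here $\theta_i\equiv ja_i/M\pmod 1$ is the least exponent allowed upstairs. Chiodo's formula \cite{Ch} gives $(p+1)!\,\mathrm{ch}_p$ of this eigenpart as
\[
 B_{p+1}(w)\kappa_p-\sum_iB_{p+1}(\theta_i)\psi_i^p
 +\frac12\sum_{a\in\zz_M}B_{p+1}\Big(\Big\{\frac{ja}M\Big\}\Big)\Big[\frac{\psi^p-(-\psi')^p}{\psi+\psi'}\Big]_a.
\]
The $B_p$ are the Bernoulli polynomials. The symbol $[\,\cdot\,]_a$ denotes pushforward from the boundary with a chosen node branch of monodromy $a$, multiplied by the ramification index $M/\gcd(a,M)$ over $\mbar_{g',m}$. Also, $\beta$ restricts to $-l_\beta(\psi+\psi')/M$ on itself. So $\Theta_v$ is an explicit constant times
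\[
 \exp\Big(\sum_{p\ge1}c_p\kappa_p+\sum_i\lambda_i(\psi_i)+\frac12\sum_a[\phi_a(\psi,\psi')]_a\Big).
\]
The coefficients $c_p$ and $\phi_a$ depend only on $M$ and $Q$. The series $\lambda_i$ depends in addition on the monodromy and kind of the half-edge.

By the self-intersection formula for boundary strata, as in \cite{JPPZ}, this exponential pushes forward to the following class on $\mbar_{g',m}$:
\begin{equation}\label{e:inner}
 \sum_{G}\frac{\mathrm{gl}_{G*}}{|\Aut G|}\Big(\prod_{\text{vertices }x}M^{2g_x-1}e^{\sum c_p\kappa_p}\prod_{\text{legs}}e^{\lambda_i}
 \prod_{\text{edges}}M\,\frac{1-e^{-(\psi+\psi')\phi_a}}{\psi+\psi'}\Big).
\end{equation}
Here $G$ runs over stable graphs whose half-edges carry elements of $\zz_M$ adding up to zero at each vertex and along each edge, and $\mathrm{gl}_G$ is the gluing map.

The vertices of $G$ require integrals of $\kappa$ and $\psi$ classes with genus and number of points $O(g)$. There are $\exp(O(\sqrt g))$ of them. The Witten--Kontsevich recursion \cite{Ko} and the rule exchanging a $\kappa$ class for a marked point \cite{AC,Fa} compute each from earlier ones in $\exp(O(\sqrt g))$ operations, once equal terms are collected.

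\emph{Step 4: summation.}
Introduce a variable for each possible half-edge together with the exponent $k$ of its $\psi$ class. It is indexed by $M$, $a$, the kind and $k$, and we give it cost $M(k+1)$. By Lemma~\ref{l:hur}, the monomials contributing at a vertex of \eqref{e:outer} cost at most $214\,\delta$, hence at most $W$ for the whole graph. At a vertex $x$ of \eqref{e:inner} they cost at most $3M(2g_x-2+n_x)$, hence at most $3M(2g'-2+m)\le3W$ in total.

By Wick's formula, each of the two sums is a coefficient of
\[
 \log\Big(\exp\big(\tfrac12\textstyle\sum\text{edge weight}\cdot\partial\partial'\big)\exp\big(\sum\text{vertex weight}\cdot\text{monomial}\big)\Big).
\]
Each monomial is divided by its symmetry factor, and one more variable records $\sum\delta$, respectively $\sum(2g_x-2+n_x)$. For \eqref{e:outer} we absorb the plain and folded half-edges into the vertex weights, and set the half-edge variables to zero after differentiating. The bounds on the cost are additive over vertices, so we may discard all monomials of cost above $3W$. By Lemma~\ref{l:count}, the whole computation takes place in a free $R$-module of rank $\exp(O(g^{2/3}))$. We carry it out first for \eqref{e:inner}, for each $M\le W$, and then for \eqref{e:outer}.
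\end{proof}

\subsection{The algorithm}\label{s:alg}

We now prove Theorem~\ref{t:main}. Take a variable $y_\tau$ for each type $\tau\ne(1,0)$ of cost at most $W$. Let $R_0$ be the quotient of $\cc[y_\tau]$ by the monomials of degree above $n$, and by those whose cost exceeds $W$ when $y_{(1,1)}$ is not counted. By Lemma~\ref{l:count}, $\dim R_0\le(n+1)\exp(O(g^{2/3}))$.

First we compute the numbers
\begin{equation}\label{e:table}
 \la E^j;P_{\tau_1},\dots,P_{\tau_m}\ra_g,\qquad j\le n+d,\quad y_{\tau_1}\cdots y_{\tau_m}\ne0\text{ in }R_0.
\end{equation}
For $g=1$ they are given by Lemma~\ref{l:kappa}. For $g\ge2$ put $B=\sum y_\tau\Delta P_\tau$. Since $\pi_*\so=E$, the same lemma and the exponential formula give
\[
 \sum_m\frac1{m!}\la e^{sE};\underbrace{(t-1)B,\dots,(t-1)B}_m\ra_g=\chi\big(\mbar_g,\exp\pi_*Q(\omega)\big),
\]
where $Q=s-(t-1)\log(1-B)$. Apply Proposition~\ref{p:mg} with $R=R_0[s]/(s^{n+d+1})$. For $n=0$ we are done.

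Next we read the insertions. For $\tau=(\zeta,k)$, let $[f]_\tau$ be the $k$-th Taylor coefficient of $f-f(1)$ at $\zeta$. In $R_0[x,\varepsilon]/(x^n,\varepsilon^2)$ multiply out
\begin{equation}\label{e:prod}
 \Pi=\prod_{i=1}^n\Big((e^{x\Delta}f_i)(1)+\sum_\tau\big[(1+\varepsilon\Delta)e^{x\Delta}f_i\big]_\tau\,y_\tau\Big).
\end{equation}
The factors involve only the Taylor coefficients of $f_i$ of order at most $W+n$ at points of $\Omega$. For $f_i=t^{d_i}$ these are $\binom{d_i}k\zeta^{d_i-k}$.

Finally consider the part of $(1-E)^d(1+\varepsilon E)e^{xE}\,\Pi$ of degree $m$ in the $y_\tau$. For $m<n$, take $(n-m-1)!$ times its coefficient of $\varepsilon x^{n-m-1}$. For $m=n$, set $x=\varepsilon=0$. This applies the operators of Lemma~\ref{l:abel} for all $T$ of size $m$ at once. Replace each $E^jy_{\tau_1}\cdots y_{\tau_m}$ by \eqref{e:table} and sum over $m$. By \eqref{e:jet} and Proposition~\ref{p:cost}, the result is $\la\h^{-d};f_1,\dots,f_n\ra_g$.

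We have used $\exp(O(g^{2/3}))(1+n+d)^{O(1)}$ arithmetic operations. It remains to bound the precision. The initial constants are binomial coefficients, Bernoulli values, inverse factorials, the coefficients of the $P_\tau$, and numbers $\xi$ and $1/(1-\xi)$ for roots of unity of order at most $W^2$. They have size at most $2^{\poly}$ and can be approximated in polynomial time. The computation has a bounded number of stages. Each number produced in a stage is a sum of at most $2^{\poly}$ products of $\poly$ numbers from earlier stages; for the $\kappa$ and $\psi$ integrals this is seen by unfolding their recursion. Hence all numbers are at most $2^{\poly}$, and rounding errors grow by a factor of at most $2^{\poly}$. So it suffices to work with $\poly$ digits and round the answer to an integer. This proves Theorem~\ref{t:main}, and also the bound
\begin{equation}\label{e:size}
 |\chi_{g;d,d_1,\dots,d_n}|\le2^{\poly}.
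\end{equation}

\section{Sharpness of the exponent}

\subsection{Contribution of the stars}

Let $\zeta,\zeta'$ be primitive $N$-th roots of unity, $N\ge2$. Define $\alpha,\beta,\gamma\in\zz_N$ by $\zeta^\alpha=\zeta'^\beta=e^{2\pi i/N}$ and $\alpha+\beta+\gamma=0$. These are the monodromies of a tail with eigenvalues $\zeta,\zeta'$ at the markings. So such a tail $C$ exists if and only if $\gamma$ is a unit, and it is then unique. Its third eigenvalue $\eta$ satisfies $\eta^\gamma=e^{2\pi i/N}$. Let $D$ be the sum of its three fixed points, and put
\[
 w_s(\zeta,\zeta')=\frac{\exp\Big(s\big(1-\frac1{1-\zeta}-\frac1{1-\zeta'}-\frac1{1-\eta}\big)\Big)}{N(1-\eta)\det\big(1-h\,|\,H^0(C,\omega^2(D))\big)}.
\]
The determinant is nonzero because the cover is rigid. Put $w_s(\zeta,\zeta')=0$ if there is no such tail, in particular if the orders differ. Write $1_\zeta=P_{(\zeta,0)}$.

\begin{proposition}\label{p:haf}
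Let $m\ge2$, and let $\zeta_1,\dots,\zeta_{2m}\ne1$ satisfy $\sum(\ord\zeta_i-1)=4g$. Then
\[
 \big\la e^{s\h^{-1}};P_{(1,m-2)},1_{\zeta_1},\dots,1_{\zeta_{2m}}\big\ra_g=\sum_{\text{pairings of }[2m]}\ \prod_{\{i,j\}}w_s(\zeta_i,\zeta_j).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:star} only stars contribute, with one sector for each pairing whose tails exist. The automorphisms of a tail fixing its three points form a cyclic group. By Riemann--Hurwitz its order is at most $N$, so it is $\zz_N$. The sector is therefore $\mbar_{0,m+1}\times\prod B\zz_N$.

Its conormal bundle consists of $H^0(C,\omega^2(D))$ and a line with eigenvalue $\eta$, for each tail. The first insertion restricts to $\psi^{m-2}$, the class of a point of $\mbar_{0,m+1}$. So only the degree zero parts of the other factors matter. That of $\tch(\h^{-1})$ is the sum over the tails of the trace of $h$ on $H^1(C,\so)$. By the holomorphic Lefschetz formula, this trace is the coefficient of $s$ in the exponent of $w_s$.
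\end{proof}

Regard $w_s$ as a symmetric bilinear form on the free $\cc[[s]]$-module $V_N$ spanned by the $1_\zeta$ with $\ord\zeta=N$. Let $\rho_N$ be the number of $\alpha\in\zz_N$ for which $\alpha(\alpha+1)$ is a unit.

\begin{lemma}\label{l:hyp}
There are at least $(\rho_N-2)/2$ pairs $u_j,v_j\in V_N$ with $w_s(u_i,u_j)=0$ for all $i,j$, with $w_s(u_i,v_j)=0$ for $i\ne j$, and with $w_s(u_j,v_j)=s^{k_j}$ for some $k_j<4^N$.
\end{lemma}

\begin{proof}
Consider the principal minor of $w_s$ indexed by these $\rho_N$ values of $\alpha$. After rows and columns are scaled by units, its entries are $w_0\,e^{-s/(1-\eta)}$. As $s\to+i\infty$, the largest ones are those with $\eta=e^{2\pi i/N}$, that is, $\beta=-1-\alpha$. There is exactly one of these in each row and column, so the minor is not identically zero. It is a sum of exponentials whose frequencies depend only on a multiset of $\rho_N$ values of $\eta$. There are at most $4^N$ such multisets, so the minor vanishes to order less than $4^N$ at $s=0$.

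Diagonalize $w_s$ over $\cc[[s]]$. By the bound on the minor, there are $\rho_N$ orthogonal vectors with squares $s^k$, $k<4^N$. All but at most two of them can be grouped into pairs $b,b'$ whose exponents $k\le k'$ have the same parity. Put $u=s^{(k'-k)/2}b+ib'$ and $v=\frac12(s^{(k'-k)/2}b-ib')$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

We begin with (2). Let $P=\lfloor g^{1/3}\rfloor$. There are $P^2/4+O(P)$ pairs $(N,\alpha)$ with $N\le P$ odd and $\alpha\in\zz_N$. A given odd prime $\ell$ divides both $N$ and $\alpha(\alpha+1)$ for at most $(P/\ell+1)^2/2$ of them. Since $\sum_\ell\ell^{-2}<1/4$, we get $\sum_{N\le P}\rho_N\ge P^2/8$ for large $P$.

Apply Lemma~\ref{l:hyp} to all odd $N$ with $5\le N\le P$. We obtain $r$ pairs $u_j,v_j\in V_{N_j}$, where $P^2/20\le r\le P^2$. Put $g_0=\sum_j(N_j-1)/2\le g$, $k=g-g_0$ and $\xi=e^{2\pi i/3}$. Given an $r\times r$ matrix $A$, consider the correlator of $e^{s\h^{-1}}$ with the insertions
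\[
 \sum_jA_{ij}T^{N_j-1}v_j\ \ (i\le r),\qquad u_1,\dots,u_r,\qquad 1_\xi\ \ (2k\text{ times}),\qquad P_{(1,r+k-2)}.
\]
Proposition~\ref{p:haf} applies to every term in the coefficient of $T^{2g_0}$. In a nonzero pairing each $u_j$ is paired with $v_j$, so the rows of $A$ must choose distinct columns. This coefficient is therefore
\[
 \per(A)\,s^K\,(2k-1)!!\,w_s(\xi,\xi)^k,\qquad K=\sum k_j\le r4^P.
\]
As $w_0(\xi,\xi)\ne0$, the coefficient of $s^KT^{2g_0}$ is a nonzero constant times $\per(A)$.

To remove the Hodge bundle, write $e^{s\h^{-1}}=e^se^{-sX_{[n]}}\prod_ie^{s\Delta_i}$. By \eqref{e:string}, the powers of $X_{[n]}$ amount to additional markings with insertion $1$. Truncate every series modulo $s^{K+1}$. We obtain a polynomial in $s,T$ of degree $\exp(O(P))$, and each of its values is a sum of $K+1$ correlators of the required form. Extracting the coefficient of $s^KT^{2g_0}$ by interpolation proves (2).

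For (1), the upper bound holds because \eqref{e:prod} is a product in an algebra of dimension $\exp(O(g^{2/3}))n^2$, followed by a linear form. For the lower bound we use the rank argument of Nisan \cite{Ni}. By Laplace expansion, the permanent has rank $\binom r{\lfloor r/2\rfloor}\ge2^r/(r+1)$ as a pairing between its first $\lfloor r/2\rfloor$ rows and the others. By (2), one of the correlators has rank at least $2^r\exp(-O(g^{1/3}))$ as a pairing between its first $\lfloor r/2\rfloor$ insertions and the others. In the basis of monomials, this pairing is the matrix in (1) with $d=0$. \qed

\appendix

\section{Hardness when the genus varies}

We prove Theorem~\ref{t:hard} by reduction from the permanent of a $0/1$ matrix, which is $\#\mathrm P$-hard by Valiant's theorem \cite{Va}. The difficulty is that a monomial $t^{d_i}$ vanishes at no root of unity, so every sector contributes. We use the string equation to make the stars dominate.

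Let $A$ be an $r\times r$ matrix with entries $0,1$, where $r\ge2$. Let $p_1,\dots,p_r$ be the first $r$ odd primes, put $g=\sum(p_j-1)/2$, and take markings $0,1,\dots,2r$. For $i,j\le r$ put $J_i=\{j:A_{ij}=1\}$ and $J_{r+j}=\{j\}$. Let $\Lambda=\mathrm{lcm}(1,\dots,W)$. Choose $0\le a_i<\Lambda$ congruent to $1$ modulo the $p_j$-part of $\Lambda$ for $j\in J_i$, and to $0$ modulo its other primary parts.

The function $\phi_i(\zeta)=\zeta^{a_i}-1$ on $\Omega$ vanishes unless $p_j\mid\ord\zeta$ for some $j\in J_i$. It equals $\zeta-1$ if $\ord\zeta=p_j$ with $j\in J_i$. We regard $\phi_i$ as a locally constant function near $\Omega$, and extend the correlator to holomorphic functions near $\Omega^{2r+1}$ by \eqref{e:jet}. Put $f_0=P_{(1,r-2)}\in\mathbb Q[t]$.

\emph{What the oracle computes.}
Let $Y=\Delta_1+\dots+\Delta_{2r}$, and let $G\in\zz[i][x]$ have polynomial size. For $s=0,1,2,\dots$ put
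\[
 V(s)=\big\la G(-Y)\big(f_0,t^{a_1(1+\Lambda s)},\dots,t^{a_{2r}(1+\Lambda s)}\big)\big\ra_g.
\]
We have $Y=X-E-\Delta_0$, where $X$ adds a marking by \eqref{e:string}. So $V(s)$ is an explicit combination of polynomially many numbers $\chi_{g;d,d_1,\dots,d_n}$.

The Taylor coefficients of $t^{a(1+\Lambda s)}$ at $\zeta\in\Omega$ are $\binom{a(1+\Lambda s)}k\zeta^{a-k}$. Hence $V(s)$ is a polynomial in $s$ of degree $\poly$, and we can find $V=V(-1/\Lambda)$ by interpolation. At this value of $s$, the Taylor coefficients are those of $1+\phi_i$. Since $\Delta1=0$ and $\Delta^k\phi_i=\phi_i/(t-1)^k$, we get
\begin{equation}\label{e:V}
 V=\sum_{S\subset[2r]}\Big\la f_0(t_0)\,G(z_S)\prod_{i\in S}\phi_i(t_i)\Big\ra_g,\qquad z_S=\sum_{i\in S}\frac1{1-t_i}.
\end{equation}

\emph{The term $S=[2r]$.}
On a contributing sector $\zeta_0=1$ and the other $\zeta_i$ differ from $1$, so Lemma~\ref{l:star} applies. Every $N_v$ is divisible by some $p_j$, and every $p_j$ divides some $N_v$. With $\varphi$ denoting Euler's function,
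\[
 \mu_v\ge N_v-N_v/\ell_v\ge\varphi(N_v)\ge\sum_{p_j\mid N_v}(p_j-1).
\]
Since $\sum\mu_v\le2g$, all these are equalities, and each $p_j$ divides exactly one $N_v$. So there are at most $r$ components $v$, and $\mu_v\le N_v-1$ gives $n_v\le2$. They carry $2r$ markings. Hence there are exactly $r$ of them, each with $n_v=2$ and $N_v=p_j$.

The sector is thus a star, and the markings $1,\dots,r$ define a permutation counted by $\per(A)$. By Proposition~\ref{p:haf}, and because $\psi_i=0$ on the tails, this term of \eqref{e:V} is
\[
 \per(A)\sum_{\ord\zeta_j=\ord\zeta_j'=p_j}G(z_{[2r]})\prod_j(\zeta_j-1)(\zeta_j'-1)\,w_0(\zeta_j,\zeta_j').
\]
Call the summand with $\zeta_j=\zeta_j'=e^{2\pi i/p_j}$ for all $j$ \emph{principal}, and write it as $c_0G(z_0)$. The formula for $w_0$ gives $|c_0|\ge2^{-\poly}$.

\emph{The choice of $G$.}
We have $1/(1-e^{i\vartheta})=\frac12+\frac i2\cot\frac\vartheta2$. Put $\theta(z)=(8rW-i)z$. At every point of $\Omega^{2r+1}$ contributing to \eqref{e:V},
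\[
 \operatorname{Re}\theta(z_S)=4rW|S|+\operatorname{Im}z_S,\qquad|\operatorname{Im}z_S|\le rW.
\]
Also $\cot\frac\pi p-\cot\frac{2\pi}p\ge1$. So $\operatorname{Re}\theta(z_S)\le\operatorname{Re}\theta(z_0)-\frac12$ for every nonprincipal term, whether or not $S=[2r]$.

Take an integer $R\le\poly$ exceeding all the values $2|\theta(z_S)|^2$, and let $G=(R+\theta)^m$. At the nonprincipal points,
\[
 |R+\theta(z_S)|\le\Big(1-\frac1{16R}\Big)|R+\theta(z_0)|.
\]
The same bound, with $32R$ in place of $16R$, holds on polydiscs of radius $1/\poly$ around them. By \eqref{e:size} and Hermite interpolation, the coefficients $c_{\zeta,k}(1)$ in \eqref{e:jet} are at most $2^{\poly}$, and there are at most $2^{\poly}$ of them. Cauchy's estimates now give
\[
 \Big|\frac V{G(z_0)}-c_0\per(A)\Big|\le2^{\poly}\Big(1-\frac1{32R}\Big)^m,
\]
where the first factor is independent of $m$.

For a suitable $m\le\poly$, the quotient of $V$ by its value for the identity matrix is therefore within $1/4$ of $\per(A)$. This proves Theorem~\ref{t:hard}. \qed

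\end{document}
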